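\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\bb}{\mathbb}
\newcommand{\cl}{\mathcal}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\EqD}{\overset{d}{=}}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\begin{center}
{\LARGE\bf Limit Laws for Maxima of Stationary Sequences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all limit laws of normalized maxima of stationary sequences, with no mixing assumption, when the norming constants vary regularly as in the independent case. In the Fisher--Tippett--Gnedenko theorem the limit is a power or the logarithm of an exponential variable. For stationary sequences, the exponential law is replaced by an arbitrary scale mixture of an explicit one-parameter family of laws, which arise from Kakutani's interval splitting. Every such limit is attained by a function on any given aperiodic measure-preserving system. We deduce a characterization of the marginal laws of stationary self-similar random sup measures, a form of the extremal index theorem that assumes only stationarity, and sharp lower bounds on the fluctuations of the limit. The results apply to the non-Fr\'echet limits recently obtained from multiple extremal integrals.
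\end{abstract}

\textit{Keywords}: Extremes, Stationary sequences, Long-range dependence, Random sup measures, Kakutani splitting, Multiple extremal integrals

Mathematics Subject Classification (2020) 60G70 (1st); 60G10, 60G18, 37A50 (2nd)

\section{Introduction}

The aim of this paper is to determine which laws $G$ can occur in
\begin{equation}\label{eq:conv}
\frac{M_n-b_n}{a_n}\Rightarrow G,\qquad M_n:=\bigvee_{t=1}^n X_t,\quad a_n>0,
\end{equation}
when $(X_t)$ is a stationary sequence about whose dependence nothing is assumed. For $\xi\in\bb R$ write $e_\xi(y)=(y^\xi-1)/\xi$, with $e_0(y)=\ln y$. In the i.i.d.\ case the answer is due to Fisher and Tippett \cite{FT} and Gnedenko \cite{Gn}. After an affine change of the constants, a nondegenerate $G$ is the law of $e_\xi(1/T)$, where $T$ is standard exponential, and
\begin{equation}\label{eq:rv}
\frac{a_{\lfloor ns\rfloor}}{a_n}\to s^\xi,\qquad
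\frac{b_{\lfloor ns\rfloor}-b_n}{a_n}\to e_\xi(s),\qquad s>0.
\end{equation}
We keep \eqref{eq:rv} and replace independence by stationarity. Our main result, Theorem \ref{thm:main}, says that $G$ is still the law of $e_\xi(1/T)$. The possible laws of $T$ are now exactly the mixtures of dilations of the densities
\begin{equation}\label{eq:gp}
g_p(t)=\frac{\min\{t,\,p,\,1-t\}}{t\,h(p)},\qquad 0<t<1,\quad 0<p\le \tfrac12,
\end{equation}
where $h(p)=-p\ln p-(1-p)\ln(1-p)$. Point masses of $T$ at $0$ and $\infty$ are allowed whenever $e_\xi(1/T)$ stays finite.

The three classical types remain the only limits under strong mixing \cite{Lo} and under Leadbetter's condition $D$ \cite{Le74}. Other limits have been found one model at a time. Mixtures of the classical laws appear for exchangeable sequences \cite{Be} and for strongly correlated Gaussian sequences \cite{MY}. Further limits come from long-range dependent infinitely divisible sequences \cite{SW,CS} and from multiple stable integrals \cite{BW}. Our starting point is the paper of Bai and Chen \cite{BC}. They introduce multiple extremal integrals, and obtain one of them as the non-Fr\'echet limit of the maxima of a regenerative model. These examples raise the question of what the full list of limits is.

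Two general results are closest to ours. O'Brien, Torfs and Vervaat \cite{OTV} identified the limits of maxima over varying time intervals with the stationary self-similar random sup measures, and studied their marginal laws. Kupsa and Lacroix \cite{KL} described the limit laws of hitting times along arbitrary sequences of shrinking sets. The basic constraint in both settings is that $t\mapsto\PP(T>t)$ is convex, and in \cite{KL} this and a bound on the slope are the only constraints. For maxima, convexity is not sufficient, because the exceedance sets of different levels are nested. As far as we know, the exact class has not been determined before.

Several ingredients of the proofs have precedents. The necessity part uses the distances from a point to the nearest higher points on either side. Shen \cite{Sh}, following \cite{SS}, used these distances to write the law of the \emph{location} of the supremum of a self-similar process with stationary increments as a mixture, and the entropy function $h$ appears in that work too. The sufficiency part uses a stationary version of Kakutani's splitting procedure \cite{Ka}. Related objects are the lattice processes of \cite{OV} and the tilings of \cite{SmS}. The use of Rokhlin towers to produce a limit law in an arbitrary system is familiar from the theory of partial sums \cite{BD,TW}.

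The paper is arranged as follows. Section \ref{sec:kak} introduces the laws \eqref{eq:gp} and constructs random sup measures with these marginals. Section \ref{sec:char} states and proves the characterization. Section \ref{sec:index} treats the levels used in the definition of the extremal index, for which no assumption like \eqref{eq:rv} is needed. Section \ref{sec:reg} returns to the model of \cite{BC}. The tower construction is given in the Appendix.

Throughout, $\vee$ and $\wedge$ denote maximum and minimum, $\Rightarrow$ denotes weak convergence, $\bb Z_+=\{1,2,\ldots\}$ and $\bb N_0=\bb Z_+\cup\{0\}$. Stationary sequences are indexed by $\bb Z$. We use $1/0=\infty$ and $1/\infty=0$, and extend $e_\xi$ to $[0,\infty]$ by continuity. An \emph{aperiodic system} $(\Omega,\cl F,\PP,S)$ is a standard probability space with an invertible measure-preserving map $S$ for which almost every orbit is infinite. Bernoulli shifts and irrational rotations are examples.

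\section{Kakutani laws: constructions and basic properties}\label{sec:kak}

\subsection{Kakutani laws and their mixtures}

For $l,r\in(0,\infty]$ and $t\ge0$, define the trapezoid
\begin{equation}\label{eq:trap}
\Delta_{l,r}(t):=(t\wedge l+t\wedge r-t)_+=\big(\ind_{[0,l]}*\ind_{[0,r]}\big)(t).
\end{equation}
Note that $\Delta_{cl,cr}(ct)=c\,\Delta_{l,r}(t)$. The function $t\mapsto\Delta_{l,r}(t)/t$ is continuous and nonincreasing on $(0,\infty)$, and it equals $1$ exactly when $t\le l\wedge r$. For $p\in(0,1/2]$ we write $q=1-p$. Then
\[
\int_0^1\frac{\Delta_{p,q}(t)}{t}\,dt=p+p\ln\frac qp+\Big(\ln\frac1q-p\Big)=h(p),
\]
so $g_p(t)=\Delta_{p,q}(t)/(t\,h(p))$ is a probability density.

\begin{defn}\label{def:K}
The \emph{Kakutani law} with parameter $p$ is the law with density $g_p$, and $K_p$ denotes a variable with this law. The class $\cl K$ consists of the laws on $[0,\infty]$ of the variables
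\[
T=\Lambda K_\Pi,
\]
where $(\Lambda,\Pi)$ is any random vector in $[0,\infty]\times(0,1/2]$ and, given $(\Lambda,\Pi)$, the variable $K_\Pi$ has density $g_\Pi$. We write $T\in\cl K$ if the law of $T$ belongs to $\cl K$.
\end{defn}

\begin{lem}\label{lem:kappa}
A variable $T$ with values in $[0,\infty]$ is in $\cl K$ if and only if the restriction of its law to $(0,\infty)$ has a density of the form
\begin{equation}\label{eq:kappa}
f(t)=\int_{(0,\infty)^2}\frac{\Delta_{l,r}(t)}{t}\,\kappa(dl,dr)
\end{equation}
for some measure $\kappa$.
\end{lem}
\begin{proof}
Put $\ell=l+r$ and $p=(l\wedge r)/\ell$. Then $\Delta_{l,r}(t)/t=\ell h(p)\cdot\ell^{-1}g_p(t/\ell)$, and $\ell^{-1}g_p(\cdot/\ell)$ is the density of $\ell K_p$. So \eqref{eq:kappa} is the same as a mixture of such densities, with mixing measure the image of $\ell h(p)\,\kappa(dl,dr)$. Masses of $T$ at $0$ and $\infty$ correspond to masses of $\Lambda$ there.
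\end{proof}

\begin{exam}\label{ex:exp}
The choice $\kappa(dl,dr)=e^{-l-r}\,dl\,dr$ gives $tf(t)=\int_0^te^{-s}e^{-(t-s)}ds=te^{-t}$. Hence $\cl K$ contains the exponential law, and therefore all mixtures of exponential laws.
\end{exam}

A second description of $K_p$ will be useful. Let $\Sigma$ equal $\ln(1/p)$ with probability $p\ln(1/p)/h(p)$, and $\ln(1/q)$ otherwise. Let $U,U'$ be uniform on $(0,1)$, with $U,U',\Sigma$ independent. The variable $D:=U'\Sigma$ has density
\begin{equation}\label{eq:D}
\frac{p\,\ind_{\{v<\ln(1/p)\}}+q\,\ind_{\{v<\ln(1/q)\}}}{h(p)},\qquad v>0.
\end{equation}
The density of $Ue^{-D}$ at $t\in(0,1)$ is
\[
\EE\big[e^D\ind_{\{e^D<1/t\}}\big]=\frac1{h(p)}\Big(\frac{p}{p\vee t}+\frac{q}{q\vee t}-1\Big)=g_p(t).
\]
Thus
\begin{equation}\label{eq:UD}
K_p\EqD Ue^{-D}.
\end{equation}

\begin{prop}\label{prop:basic}
Let $T=\Lambda K_\Pi\in\cl K$.
\begin{enumerate}
\item On $(0,\infty)$ the law of $T$ has a continuous nonincreasing density $f$, and $tf(t)\le 1/(2\ln2)$.
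\item The limit $\theta(T):=\lim_{t\downarrow0}\PP(T\le t)/t$ exists in $[0,\infty]$ and equals $\EE[1/(\Lambda h(\Pi))]$.
\item If $\ln T$ is square integrable, then $\operatorname{Var}(\ln T)\ge1+(\ln2)^2/12$.
\item If $T\EqD K_p$, then $\Lambda=1$ and $\Pi=p$ a.s.
\end{enumerate}
The bounds in (i) and (iii) are attained by $K_{1/2}$.
\end{prop}
\begin{proof}
(i) The function \eqref{eq:kappa} is nonincreasing and integrable, hence finite. It is continuous by dominated convergence. Concavity of $h$ gives $h(p)\ge2p\ln2$, so $tg_p(t)\le p/h(p)\le1/(2\ln2)$. This bound is preserved by dilations and mixtures.

(ii) As $t\downarrow0$, the ratio $\PP(\ell K_p\le t)/t$ increases to $1/(\ell h(p))$ for each $\ell\in[0,\infty]$. Apply monotone convergence.

(iii) By conditioning on $(\Lambda,\Pi)$, it suffices to treat $T=K_p$. By \eqref{eq:UD},
\[
\operatorname{Var}(\ln K_p)=1+\operatorname{Var}(U'\Sigma)\ge1+\frac{\EE\Sigma^2}{12}.
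\]
Since $\ln(1/x)/(1-x)$ is decreasing on $(0,1)$, we have $p\ln(1/p)\ge q\ln(1/q)$. So $\Sigma$ takes the value $\ln(1/p)$ with probability at least $1/2$, and $\EE\Sigma\ge\frac12\ln(1/(pq))\ge\ln2$. For $p=1/2$ we have $\Sigma=\ln2$, and equality holds.

(iv) By Lemma \ref{lem:kappa} and its proof, it suffices to show that $\Delta_{p,q}=\int\Delta_{l,r}\,d\kappa$ forces $\{l,r\}=\{p,q\}$ $\kappa$-a.e. Dividing by $t$ and letting $t\downarrow0$ shows that $\kappa$ has mass one. Evaluation at $t=p$ then gives $l\wedge r\ge p$, and evaluation at $t=1$ gives $l+r\le1$, both $\kappa$-a.e. Integrating against $dt$ and $t\,dt$ gives
\[
\int lr\,d\kappa=pq=\int lr(l+r)\,d\kappa.
\]
Hence $l+r=1$ a.e. It follows that $lr\ge pq$ a.e., and the first equality gives $lr=pq$ a.e.
\end{proof}

By (iv), none of the laws \eqref{eq:gp} can be left out of Definition \ref{def:K}.

\subsection{Kakutani random sup measures}

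A random sup measure on $\bb R$ is a set function $\cl M(A)=\sup_{s\in A}m(s)$, where $m$ is a random upper semicontinuous function with values in $[0,\infty]$. It is \emph{stationary} if $\cl M(\cdot+s)\EqD\cl M$ for all $s$, and \emph{$H$-self-similar} if $\cl M(c\,\cdot)\EqD c^H\cl M$ for all $c>0$. Here $\EqD$ refers to finite-dimensional distributions over open intervals.

To \emph{cut} an interval means to divide it into a left and a right piece whose lengths are in the ratio $p:q$. The next construction cuts the whole line recursively, and gives each cut point a height equal to the length of the interval that it cuts.

\begin{prop}\label{prop:Mp}
For each $p\in(0,1/2]$ there is a stationary $1$-self-similar random sup measure $\cl M_p$ with $\cl M_p((0,1))\EqD1/K_p$. Moreover, $\cl M_p(\{s\})=0$ a.s.\ for each fixed $s$.
\end{prop}
\begin{proof}
Consider gaps of two types. A \emph{left} gap has length $\ln(1/p)$ and probability $p$, and a \emph{right} gap has length $\ln(1/q)$ and probability $q$. The mean length is $h(p)$. Let $\cdots<s_{-1}<s_0<s_1<\cdots$ be the stationary renewal process on $\bb R$ with such gaps, marked by their types. We use the following standard property. For fixed $v$, let $i$ be the index with $s_i\le v<s_{i+1}$. Then $v-s_i$ has density \eqref{eq:D}, and the types of the gaps to the left of $s_i$ are i.i.d.\ and independent of $v-s_i$.

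There is a unique nested sequence of closed intervals $I_i$, of lengths $|I_i|=e^{s_i}$, such that $\bigcap_iI_i=\{0\}$ and $I_{i-1}$ is the left or right piece of $I_i$ according to the type of the gap $(s_{i-1},s_i)$. For $y>0$, let $I(y)$ be the largest $I_i$ of length at most $y$. Then
\[
|I(y)|\EqD ye^{-D},\qquad |I(y)|>py.
\]
Given $|I(y)|$, each interval obtained by repeatedly cutting $I(y)$ contains the origin with probability equal to its relative length. So the relative position of the origin in $I(y)$ is uniform and independent of $|I(y)|$. Letting $y\to\infty$ shows that $\bigcup_iI_i=\bb R$ a.s.

Cut every $I_i$, then cut all the pieces, and so on. Let $m(s)$ be the length of the interval that is cut at $s$, and let $m(s)=0$ if $s$ is not a cut point. Cut points with height greater than $y$ are at least $py$ apart. Hence $m$ is upper semicontinuous and defines a random sup measure $\cl M_p$.

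Translating the renewal process by $\ln c$ multiplies all positions and heights by $c$, which proves self-similarity. For stationarity, note that given $|I(y)|$, the restriction of $m$ to the interior of $I(y)$ is a deterministic pattern seen from a uniformly chosen point. The laws of the restrictions of $\cl M_p$ and $\cl M_p(\cdot+s)$ to $[-R,R]$ are therefore within $O((R+|s|)/(py))$ in total variation. Since $y$ is arbitrary, they are equal. The set of cut points is stationary and countable, so it misses any fixed point a.s.

Finally, the endpoints of $I(y)$ have heights greater than $y$, and its interior points have heights at most $y$. Thus, by \eqref{eq:UD},
\[
\PP\big(\cl M_p((0,1))\le y\big)=\PP\big((0,1)\subset I(y)\big)=\PP\big(Uye^{-D}\ge1\big)=\PP(1/K_p\le y).\qedhere
\]
\end{proof}

The construction can be carried out with a random parameter. So for $T=\Lambda K_\Pi$, the random sup measure $\cl M_\Pi/\Lambda$ is stationary and $1$-self-similar, and its value on $(0,1)$ has the law of $1/T$. On $\{\Lambda=0\}$ we take it to be infinite on every nonempty set.

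\section{Characterization of the limit laws}\label{sec:char}

\begin{thm}\label{thm:main}
Let $\xi\in\bb R$ and let $G$ be a probability law on $\bb R$. The following are equivalent.
\begin{enumerate}
\item There are a stationary sequence $(X_t)$ and constants $a_n>0$, $b_n$ satisfying \eqref{eq:conv} and \eqref{eq:rv}.
\item $G$ is the law of $e_\xi(1/T)$ for some $T\in\cl K$.
\item On every aperiodic system $(\Omega,\cl F,\PP,S)$ there is a measurable function $\varphi$ such that $X_t=\varphi\circ S^t$ satisfies \eqref{eq:conv} with $a_n=n^\xi$ and $b_n=e_\xi(n)$.
\end{enumerate}
\end{thm}

Since $G$ is a law on $\bb R$, the variable $T$ in (ii) can have an atom at $\infty$ only if $\xi>0$, and an atom at $0$ only if $\xi<0$. The constants in (iii) satisfy \eqref{eq:rv}, so (iii) implies (i). The other two implications are proved in the next two subsections.

\subsection{Necessary condition}

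We begin with an exact formula. Let $(X_t)$ be stationary with values in $[-\infty,\infty]$, and set
\[
L_i=\inf\{l\ge1:X_{i-l}\ge X_i\},\qquad R_i=\inf\{r\ge1:X_{i+r}>X_i\},
\]
with $\inf\emptyset=\infty$.

\begin{lem}\label{lem:exact}
For every Borel set $A$ and every $n\in\bb Z_+$,
\[
\PP(M_n\in A)=\EE\big[\ind_{\{X_0\in A\}}\Delta_{L_0,R_0}(n)\big].
\]
\end{lem}
\begin{proof}
An index $i\in\{1,\ldots,n\}$ is the first one at which $M_n$ is attained if and only if $L_i\ge i$ and $R_i\ge n+1-i$. Summing over $i$ and using stationarity,
\[
\PP(M_n\in A)=\sum_{i=1}^n\PP\big(X_0\in A,\ L_0\ge i,\ R_0\ge n+1-i\big).
\]
The number of $i\in\{1,\ldots,n\}$ with $n+1-r\le i\le l$ is $(n\wedge l+n\wedge r-n)_+=\Delta_{l,r}(n)$.
\end{proof}

\begin{prop}\label{prop:nec}
Let $T$ take values in $[0,\infty]$ and put $V(t)=\PP(T>t)$. Let $u_n(t)$, $t>0$, be real numbers such that, for each $c>1$, $u_n(c)\le u_n(1)$ for all large $n$. Suppose that
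\begin{equation}\label{eq:scaling}
\PP\big(M_{\lfloor ns\rfloor}\le u_n(t)\big)\to V(st)
\end{equation}
for all $s,t>0$ such that $V$ is continuous at $st$. Then $T\in\cl K$.
\end{prop}
\begin{proof}
\textbf{Step 1}: \emph{a closed cone.} For $l\in(0,\infty]$, let $m_l$ be Lebesgue measure on $[0,l)$ divided by $1-e^{-l}$, and let $m_0=\delta_0$. For $\lambda>0$, the Laplace transforms are
\[
\widehat m_l(\lambda)=\frac{1-e^{-\lambda l}}{\lambda(1-e^{-l})}\quad(l>0),\qquad \widehat m_0(\lambda)=1.
\]
They are continuous in $l\in[0,\infty]$, and $\widehat m_l(1)=1$. Let $\cl C$ be the cone of functions
\[
\Psi(\lambda)=\int_{[0,\infty]^2}\widehat m_l(\lambda)\,\widehat m_r(\lambda)\,\sigma(dl,dr),\qquad\lambda>0,
\]
where $\sigma$ is a finite measure. The mass of $\sigma$ is $\Psi(1)$, and $[0,\infty]^2$ is compact. By weak compactness, every finite pointwise limit of a sequence in $\cl C$ belongs to $\cl C$.

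\medskip\noindent\textbf{Step 2}: \emph{two levels.} Fix $c>1$, let $A_n=(u_n(c),u_n(1)]$, and define
\[
\psi_n(s)=\EE\big[\ind_{\{X_0\in A_n\}}\Delta_{L_0,R_0}(ns)\big]
=n\,\EE\big[\ind_{\{X_0\in A_n\}}\Delta_{L_0/n,R_0/n}(s)\big].
\]
By \eqref{eq:trap}, the Laplace transform of $\psi_n$ belongs to $\cl C$. The function $\Delta_{L_0,R_0}$ vanishes at $0$ and is linear between consecutive integers. So Lemma \ref{lem:exact} shows that $\psi_n$ is the linear interpolation of $\psi_n(0)=0$ and
\[
\psi_n(i/n)=\PP(M_i\le u_n(1))-\PP(M_i\le u_n(c)),\qquad i\in\bb Z_+.
\]
In particular $0\le\psi_n\le1$. Both probabilities are monotone in $i$, so \eqref{eq:scaling} gives $\psi_n(s)\to V(s)-V(cs)$ for all but countably many $s$. By dominated convergence and Step 1, the cone $\cl C$ contains
\[
\lambda\mapsto\int_0^\infty e^{-\lambda s}\big(V(s)-V(cs)\big)\,ds
=\EE\Big[\ind_{\{T<\infty\}}\int_{T/c}^Te^{-\lambda s}\,ds\Big].
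\]

\medskip\noindent\textbf{Step 3}: \emph{differentiation in the level.} Divide by $c-1$ and let $c\downarrow1$. For $c\le2$ the quotient inside the expectation is at most $Te^{-\lambda T/2}$, which is bounded. Hence $\lambda\mapsto\EE[Te^{-\lambda T}\ind_{\{T<\infty\}}]$ belongs to $\cl C$. By uniqueness of Laplace transforms, there is a finite measure $\sigma$ such that
\begin{equation}\label{eq:sizebias}
t\,\PP(T\in dt)=\int_{[0,\infty]^2}(m_l*m_r)(dt)\,\sigma(dl,dr)\qquad\text{on }[0,\infty).
\end{equation}

\medskip\noindent\textbf{Step 4}: \emph{the boundary carries no mass.} The left side of \eqref{eq:sizebias} has no atom at $0$, and the integral of $1/t$ against it is $\PP(0<T<\infty)\le1$. If $l=0$, then $m_l*m_r=m_r$ is either $\delta_0$ or has a positive constant density near $0$. If $l=\infty$, then $m_l*m_r$ has a density bounded away from zero near $\infty$. In both cases the integral of $1/t$ against $m_l*m_r$ is infinite, and the same holds with $l$ and $r$ exchanged. Therefore $\sigma$ is concentrated on $(0,\infty)^2$.

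Now \eqref{eq:sizebias} is \eqref{eq:kappa} with $\kappa(dl,dr)=\sigma(dl,dr)/((1-e^{-l})(1-e^{-r}))$, and Lemma \ref{lem:kappa} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (i)$\Rightarrow$(ii)]
We also write $G$ for the distribution function. Put $\gamma_s(x)=s^{-\xi}(x-e_\xi(s))$. By \eqref{eq:conv} and \eqref{eq:rv},
\begin{equation}\label{eq:types}
\PP\big(M_{\lfloor ns\rfloor}\le b_n+a_nx\big)\to G(\gamma_s(x))
\end{equation}
whenever $G$ is continuous at $\gamma_s(x)$.

Suppose $\xi\ne0$, and consider the half-line $\{x:1+\xi x<0\}$. We have $1+\xi\gamma_s(x)=s^{-\xi}(1+\xi x)$. So if $x$ is in the half-line, then as $s$ ranges over $(1,\infty)$, the point $\gamma_s(x)$ ranges over the part of the half-line to the right of $x$. Since $M_{\lfloor ns\rfloor}\ge M_n$, relation \eqref{eq:types} gives $G(\gamma_s(x))\le G(x)$ when both are continuity points. Hence $G$ puts no mass on the half-line.

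For every $\xi$, then, $G$ is the law of $e_\xi(1/T)$ for some $T$ with values in $[0,\infty]$. Take $u_n(t)=b_n+a_ne_\xi(1/t)$. Because $\gamma_s(e_\xi(1/t))=e_\xi(1/(st))$, relation \eqref{eq:types} becomes \eqref{eq:scaling}. Proposition \ref{prop:nec} gives $T\in\cl K$.
\end{proof}

\begin{cor}\label{cor:sssup}
Let $H>0$. A law on $[0,\infty]$ is the law of $\cl M((0,1))$ for a stationary $H$-self-similar random sup measure $\cl M$ if and only if it is the law of $T^{-H}$ for some $T\in\cl K$.
\end{cor}
\begin{proof}
For sufficiency, take $\cl M=(\cl M_\Pi/\Lambda)^H$. For necessity, put $T=\cl M((0,1))^{-1/H}$ and $X_t=\cl M((t-1,t+1))$. Then $M_n=\cl M((0,n+1))\EqD((n+1)/T)^H$. So \eqref{eq:scaling} holds with $u_n(t)=(n/t)^H$, and Proposition \ref{prop:nec} applies.
\end{proof}

\subsection{Sufficient condition}

The sequence $\cl M_\Pi((t-1,t])/\Lambda$ has the desired limit when $\Lambda>0$, but in general it is not ergodic. The next lemma copies the extremes of given stationary sequences into an arbitrary aperiodic system. Write $[z]_x^{x'}=(z\vee x)\wedge x'$, and let $d_{TV}$ be the total variation distance between laws.

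\begin{lem}\label{lem:transfer}
Let $(\Omega,\cl F,\PP,S)$ be an aperiodic system. For $j\in\bb Z_+$, let $Z^{(j)}$ be a stationary $\bb N_0$-valued sequence such that the family $\{n^{-1}\bigvee_{t=1}^nZ^{(j)}_t\}_{n\in\bb Z_+}$ is tight. Then there are a measurable function $\phi:\Omega\to\bb N_0$ and random indices $J_x$, independent of the sequences $Z^{(j)}$, with the following properties.
\begin{enumerate}
\item As $x\to\infty$, $J_x\to\infty$ in probability, and for every $C>1$,
\[
\sup_{n\le Cx}d_{TV}\Big(\big([\phi\circ S^t]_x^{Cx}\big)_{t=1}^n,\ \big([Z^{(J_x)}_t]_x^{Cx}\big)_{t=1}^n\Big)\to0 .
\]
\item If $Z^{(j)}=Z$ for all $j$ and $x\PP(Z_0>x)\to1$, then $x\PP(\phi>x)\to1$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{thm:main}, (ii)$\Rightarrow$(iii)]
Write $T=\Lambda K_\Pi$, and put $\Lambda_j=\Lambda\vee j^{-1}$ and $T_j=\Lambda_jK_\Pi$. The sequence
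\[
Z^{(j)}_t=\big\lceil\cl M_\Pi((t-1,t])/\Lambda_j\big\rceil
\]
is stationary, and $\bigvee_{t=1}^nZ^{(j)}_t\EqD\lceil n/T_j\rceil$ by Proposition \ref{prop:Mp}. Since $T_j>0$, the tightness hypothesis of Lemma \ref{lem:transfer} holds. Let $\phi$ be the function given by the lemma.

Fix $\tau>0$, and apply part (i) of the lemma with $x=n/(2\tau)$ and $C=4\vee2\tau$. Then $n\le Cx$ and $x<n/\tau<Cx$, so the truncation does not affect exceedances of the level $n/\tau$. Also $T_j\to T$ a.s., and $T$ has no atom at $\tau$. Therefore
\[
\lim_{n\to\infty}\PP\Big(\bigvee_{t=1}^n\phi\circ S^t\le n/\tau\Big)
=\lim_{j,n\to\infty}\PP\big(\lceil n/T_j\rceil\le n/\tau\big)=\PP(T>\tau).
\]
Thus $N_n:=\bigvee_{t=1}^n(\phi\vee1)\circ S^t$ satisfies $N_n/n\Rightarrow1/T$ in $[0,\infty]$. Take $\varphi=e_\xi(\phi\vee1)$. Then
\[
\frac{M_n-e_\xi(n)}{n^\xi}=e_\xi(N_n/n)\Rightarrow e_\xi(1/T).\qedhere
\]
\end{proof}

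The lemma also transfers limits at the level of random sup measures.

\begin{cor}\label{cor:process}
Let $H>0$, and let $(Y_t)$ be a nonnegative stationary sequence. Suppose that the processes $n^{-H}\bigvee_{t/n\in I}Y_t$, indexed by open intervals $I\subset(0,1)$, converge in finite-dimensional distributions to a finite limit. Then on every aperiodic system there is a function $\varphi$ such that the same convergence holds for $\varphi\circ S^t$.
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:transfer} with $Z^{(j)}_t=\lceil Y_t^{1/H}\rceil$ for all $j$. The tightness hypothesis follows from the convergence for $I=(0,1)$. Use part (i) with $x=n/c$ and $C=c^2$, where $c>1$. It shows that $n^{-1}\bigvee_{t/n\in I}\phi\circ S^t$ and $n^{-1}\bigvee_{t/n\in I}Y_t^{1/H}$ have the same limit after truncation to $[1/c,c]$. Let $c\to\infty$ and take $\varphi=\phi^H$.
\end{proof}

\subsection{A discussion of the characterization}

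\begin{rem}
Taking a Bernoulli shift in Theorem \ref{thm:main} (iii) shows that every possible limit is attained by a stationary function of an i.i.d.\ sequence. Such a process is mixing of all orders. So ergodicity and mixing in the ergodic-theoretic sense do not restrict the limit, whereas strong mixing reduces the list to the classical types \cite{Lo}.
\end{rem}

\begin{exam}\label{ex:pareto}
Suppose $c_n$ is regularly varying with index $H>0$. The constants $a_n=Hc_n$ and $b_n=c_n$ satisfy \eqref{eq:rv} with $\xi=H$. Hence every limit of $M_n/c_n$ has the form $T^{-H}$ with $T\in\cl K$.

A Pareto law $1-x^{-\gamma}$, $x\ge1$, would correspond to $\PP(T>t)=(1-t^{\gamma H})_+$. This function is convex when $\gamma H\le1$, but the density of $T$ jumps at $1$. By Proposition \ref{prop:basic} (i), no Pareto law is a limit of $M_n/c_n$, for any stationary sequence and any $H>0$.
\end{exam}

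\begin{exam}
Suppose $M_n-\ln n$ converges in law, so that the limit is $-\ln T$. By Proposition \ref{prop:basic}, the limit has a continuous density bounded by $1/(2\ln2)\approx0.721$, and its variance, if finite, is at least $1+(\ln2)^2/12\approx1.040$. Both constants are attained. For the Gumbel law the corresponding values are $1/e$ and $\pi^2/6$.
\end{exam}

\begin{rem}
Some condition on the norming constants is needed in Theorem \ref{thm:main}. With $a_n=1$ and $b_n=0$, the sequence $X_t\equiv X_0$ produces an arbitrary $G$. We do not classify the limits for constants that oscillate so that \eqref{eq:rv} fails, nor do we treat random fields.
\end{rem}

\section{The extremal index without mixing}\label{sec:index}

Let $F$ be a distribution function, $\overline F=1-F$, and suppose there are levels $u_n(\tau)$ with
\begin{equation}\label{eq:levels}
n\overline F(u_n(\tau))\to\tau,\qquad\tau>0.
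\end{equation}
Such levels exist, for instance, if $F$ is continuous. Consider a stationary sequence with marginal $F$ for which
\begin{equation}\label{eq:Vlim}
\PP\big(M_n\le u_n(\tau)\big)\to V(\tau),\qquad\tau>0.
\end{equation}
Leadbetter \cite{Le83} showed that if condition $D$ holds at these levels, then $V(\tau)=e^{-\theta\tau}$ for some $\theta\in[0,1]$, the extremal index. The next theorem removes condition $D$.

\begin{thm}\label{thm:index}
Assume \eqref{eq:levels}. A function $V$ arises in \eqref{eq:Vlim} for some stationary sequence with marginal $F$ if and only if
\[
V(\tau)=\PP(\Lambda K_\Pi>\tau)\qquad\text{for some }(\Lambda,\Pi)\text{ with }\ \EE\frac1{\Lambda h(\Pi)}\le1 .
\]
Every such $V$ is attained on every aperiodic system.
\end{thm}
\begin{proof}
For any stationary sequence with marginal $F$ and any levels $u,u'$,
\begin{equation}\label{eq:lip}
|\PP(M_n\le u)-\PP(M_n\le u')|\le n|F(u)-F(u')|.
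\end{equation}

Suppose \eqref{eq:Vlim} holds. By \eqref{eq:levels}, if $\tau<\tau'$ then $u_n(\tau')<u_n(\tau)$ for large $n$. So $V$ is nonincreasing. It is Lipschitz by \eqref{eq:lip}, and $1-V(\tau)\le\tau$ by the union bound. Thus $V(\tau)=\PP(T>\tau)$ for some $T$ with values in $(0,\infty]$. Comparing the levels $u_n(t)$ and $u_{\lfloor ns\rfloor}(st)$ by \eqref{eq:lip} gives \eqref{eq:scaling}. So $T\in\cl K$ by Proposition \ref{prop:nec}. Finally $\theta(T)\le1$, which is the stated moment condition by Proposition \ref{prop:basic} (ii).

Conversely, let $T=\Lambda K_\Pi$ with $\theta:=\theta(T)\le1$. In particular $\Lambda>0$ a.s. The sequence $Z'_t=\cl M_\Pi((t-1,t])/\Lambda$ satisfies
\[
\bigvee_{t=1}^nZ'_t\EqD n/T,\qquad x\PP(Z'_0>x)\to\theta .
\]
We supply the missing part of the tail by a sequence with extremal index zero; compare \cite{DO}. Let $(\eta_s)$ be i.i.d.\ and independent of $Z'$, with $\PP(\eta_s>x)=x^{-2}$ for $x\ge1$. Put
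\[
Y_t=\tfrac12\sup\{\eta_s:s\le t<s+\eta_s\}.
\]
Then $\PP(Y_0>x)\sim\sum_{i\ge0}(2x\vee i)^{-2}\sim1/x$. Moreover $\bigvee_{t=1}^nY_t\le Y_1\vee\bigvee_{s=1}^n\eta_s$, and the right side divided by $n$ tends to zero in probability. Hence $Z_t=\lceil Z'_t\vee(1-\theta)Y_t\rceil$ satisfies
\[
n^{-1}\bigvee_{t=1}^nZ_t\Rightarrow1/T,\qquad x\PP(Z_0>x)\to1 .
\]
Apply Lemma \ref{lem:transfer} with $Z^{(j)}=Z$. As in the proof of Theorem \ref{thm:main}, we obtain $\phi$ on the given system with
\[
\PP\Big(\bigvee_{t=1}^n\phi\circ S^t\le n/\tau\Big)\to V(\tau),\qquad x\PP(\phi>x)\to1 .
\]

It remains to adjust the marginal. The space is nonatomic, so there is a function $U$ that, on each set $\{\phi=i\}$ of positive measure, is uniformly distributed between $\PP(\phi>i)$ and $\PP(\phi\ge i)$. Then $U$ is uniform on $(0,1)$, and $\{\phi>x\}=\{U<\PP(\phi>x)\}$ a.s. Let $\varphi=F^{\leftarrow}(1-U)$, where $F^\leftarrow$ is the quantile function. It has law $F$, and $\{\varphi>u\}=\{U<\overline F(u)\}$. The events $\{\varphi>u_n(\tau)\}$ and $\{\phi>n/\tau\}$ therefore differ by a set of probability $o(1/n)$. This proves \eqref{eq:Vlim} for $X_t=\varphi\circ S^t$.
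\end{proof}

\begin{rem}
The number $\EE[1/(\Lambda h(\Pi))]=-V'(0+)$ equals the extremal index when $V$ is exponential.

Theorem \ref{thm:index} can also be read in terms of hitting times; see \cite{FFT} for the correspondence. Let $(A_r)_{0<r<1}$ be increasing sets with $\PP(A_r)=r$. The possible limits, as $r\downarrow0$, of $r$ times the hitting time of $A_r$ are exactly the laws in $\cl K$ with $\theta(T)\le1$. If convergence is required only along some sequence of sets, every convex survival function with $V(\tau)\ge1-\tau$ occurs \cite{KL}. The uniform law on $(0,1)$ belongs to the second class and not to the first.
\end{rem}

\section{The multiple regenerative model}\label{sec:reg}

We recall the model of \cite[Section 7]{BC}. Fix $\alpha>0$, $\beta\in(0,1)$ and $k\in\bb Z_+$. Let $\mu$ be the stationary, infinite law of a renewal set whose gap distribution has tail asymptotic to a multiple of $n^{-\beta}$ and satisfies the regularity condition imposed there. Let $(\eta_i,\boldsymbol\tau_i^*)_{i\ge1}$ be the points of a Poisson process with intensity $\alpha x^{-\alpha-1}dx\times\mu$. The model is the multiple extremal integral
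\[
X_t=\bigvee_{i_1<\cdots<i_k}\eta_{i_1}\cdots\eta_{i_k}\,\ind_{\{t\in\boldsymbol\tau^*_{i_1}\cap\cdots\cap\boldsymbol\tau^*_{i_k}\}}.
\]
Suppose $\beta_k:=k\beta-k+1>0$, and put $H=(1-\beta_k)/\alpha$. According to \cite[Theorem 7.2]{BC}, the processes $n^{-H}\bigvee_{t/n\in I}X_t$ converge in finite-dimensional distributions to a constant multiple of
\[
\cl M_{\alpha,\beta,k}(I)=\bigvee_{i_1<\cdots<i_k}(\Gamma_{i_1}\cdots\Gamma_{i_k})^{-1/\alpha}\,
\ind_{\{\cl R_{i_1}\cap\cdots\cap\cl R_{i_k}\cap I\ne\emptyset\}}.
\]
Here $(\Gamma_i)$ are standard Poisson arrival times, and $(\cl R_i)$ are independent, randomly shifted $\beta$-stable regenerative sets. The limit is finite, being at most $(\Gamma_1\cdots\Gamma_k)^{-1/\alpha}$. Example \ref{ex:pareto}, Proposition \ref{prop:basic} and Corollary \ref{cor:process} now give the following.

\begin{cor}
If $\beta_k>0$, then $\cl M_{\alpha,\beta,k}((0,1))\EqD T^{-H}$ for some $T\in\cl K$. On $(0,\infty)$ its law has a continuous density $\rho$, and
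\[
x\rho(x)\le\frac{\alpha}{2(1-\beta_k)\ln2},\qquad x>0 .
\]
The random sup measure $\cl M_{\alpha,\beta,k}$ is also the limit of the normalized maxima of a function on any aperiodic system, for example an irrational rotation.
\end{cor}

\begin{rem}
Multiple extremal integrals do not produce all the limits in Theorem \ref{thm:main}. They are increasing functions of a Poisson process. For any stationary sequence of them, of any order, the Harris inequality \cite[Theorem 20.4]{LP} gives
\[
\PP(M_{m+n}\le u)\ge\PP(M_m\le u)\,\PP(M_n\le u).
\]
By \eqref{eq:scaling}, the limit satisfies $V(s+t)\ge V(s)V(t)$. So $T$ is unbounded unless it vanishes a.s. The laws of $\ell K_p$ with $0<\ell<\infty$ have bounded support, and hence none of them arises in this way.
\end{rem}

\appendix
\begin{center}
{\Large\bf Appendix}
\end{center}

\section{Proof of Lemma \ref{lem:transfer}}\label{app}

The range of $\phi$ is divided into bands, and the $j$-th band is filled with a copy of $Z^{(j)}$ placed on a Rokhlin tower. The boundaries between bands are random and widely spread, so that a given level is unlikely to be close to any of them.

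\medskip\noindent\textbf{Step 1}: \emph{the boundaries.} By tightness, choose integers $Q_j\ge j+1$ such that
\[
\PP\Big(\bigvee_{t=1}^nZ^{(j)}_t>Q_jn/j\Big)\le2^{-j}\qquad\text{for all }n\in\bb Z_+ .
\]
Put $y_1=1$ and $y_{j+1}=y_jQ_j^{2^j}$. Let $W_j$ be uniform on $\{y_jQ_j^i:0\le i<2^j\}$ and independent of the given sequences. Then $y_j\le W_j<y_{j+1}$. For all $x>0$ and $n\le jx$,
\begin{equation}\label{eq:W}
\PP(x<W_j\le Q_jx)\le2^{-j},\qquad
\PP\Big(\bigvee_{t=1}^nZ^{(j)}_t>W_j>Q_jx\Big)\le2^{-j}.
\end{equation}
Summing a geometric series also gives
\begin{equation}\label{eq:Wmean}
\EE\big[W_j^{-1}\ind_{\{W_j>x\}}\big]\le2^{1-j}/x .
\end{equation}

\medskip\noindent\textbf{Step 2}: \emph{the towers.} By Rokhlin's lemma, for every $N$ there is a set $B$ such that $B,SB,\ldots,S^{N-1}B$ are disjoint and their union has probability as close to one as we like. For each $j$, choose such a tower, with base $B_j$ and height $N_j$. Let $E_{j,n}$ be the event that $S\omega,\ldots,S^n\omega$ lie in levels $i,i+1,\ldots,i+n-1$ of this tower for some $i$. We take the tower so tall and so nearly exhaustive that
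\begin{equation}\label{eq:tower}
\PP(E_{j,n}^c)\le2^{-j}/y_{j+2}\qquad\text{for all }n\le(j+1)y_{j+2}.
\end{equation}

We define functions $w_j,z_j$ on $\Omega$, each with finitely many values, by induction on $j$. Partition $B_j$ according to the values of $(w_i,z_i)\circ S^t$ for $i<j$ and $0\le t<N_j$. This partition is finite and the space is nonatomic. So we can define on $B_j$ a vector $(\omega_j,\zeta_{j,0},\ldots,\zeta_{j,N_j-1})$ which, under $\PP(\cdot\mid B_j)$, is independent of the partition and has the law of
\[
\big(W_j,\ Z^{(j)}_0\wedge y_{j+3},\ \ldots,\ Z^{(j)}_{N_j-1}\wedge y_{j+3}\big).
\]
On $B_j$ set $w_j\circ S^t=\omega_j$ and $z_j\circ S^t=\zeta_{j,t}$ for $0\le t<N_j$. Outside the tower set $w_j=y_j$ and $z_j=0$. Note that $y_j\le w_j<y_{j+1}$ everywhere.

Conditioning on the level of the tower and using the stationarity of $Z^{(j)}$, we obtain the following property.
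\begin{itemize}
\item[$(*)$] On $E_{j,n}$, the value $w_j\circ S^t$ is the same for all $1\le t\le n$. Given $E_{j,n}$, the pair formed by this value and $(z_j\circ S^t)_{t=1}^n$ has the law of $\big(W_j,(Z^{(j)}_t\wedge y_{j+3})_{t=1}^n\big)$, and it is independent of $(z_{j-1}\circ S^t)_{t=1}^n$.
\end{itemize}
Define
\begin{equation}\label{eq:phi}
\phi=\bigvee_{i\ge1}(z_i\wedge w_{i+1})\,\ind_{\{z_i>w_i\}} .
\end{equation}
For $i\ge2$, \eqref{eq:W} with $x=1/2$ and $n=1$ gives $\PP(z_i>w_i)\le2^{1-i}$. So $\phi$ is finite a.s.\ by the Borel--Cantelli lemma.

For $x\ge y_2$, let $j=j(x)$ be the index with $y_j\le x<y_{j+1}$. Set $J_x=j$ if $W_j\le x$, and $J_x=j-1$ otherwise. Then $J_x\to\infty$ as $x\to\infty$. Similarly, on $\Omega$, set $J=j$ where $w_j\le x$, and $J=j-1$ elsewhere. Thus
\begin{equation}\label{eq:J}
w_i\le x\quad\text{for }i\le J,\qquad w_i>x\quad\text{for }i>J .
\end{equation}
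In particular, the terms of \eqref{eq:phi} with $i<J$ are at most $x$.

\medskip\noindent\textbf{Step 3}: \emph{proof of (i).} Fix $C>1$, take $x$ so large that $j\ge C$, and let $n\le Cx$. Then \eqref{eq:tower} applies to every index $i\ge j-1$. Also \eqref{eq:W} applies to every index $i\ge j$, and $Q_i\ge C$ for these $i$. Together with $(*)$, this shows that outside an event of probability $O(2^{-j})$ the following hold:
\begin{itemize}
\item all the events $E_{i,n}$ with $i\ge j-1$ occur;
\item for each $i\ge j$ and $1\le t\le n$, at the point $S^t\omega$, either $w_i\le x$, or else $w_i>Cx$ and $z_i\le w_i$.
\end{itemize}
The constants in $O(\cdot)$ are absolute. When both statements hold, $J\circ S^t$ is the same for all $1\le t\le n$. By \eqref{eq:J}, the terms of \eqref{eq:phi} with $i>J$ vanish at these points, and $w_J\le x<Cx<w_{J+1}$. Hence
\[
[\phi\circ S^t]_x^{Cx}=[z_J\circ S^t]_x^{Cx},\qquad1\le t\le n .
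\]
The truncation in the definition of $z_J$ has no effect here, because $y_{J+3}\ge y_{j+2}\ge Cx$. Finally, apply $(*)$ for $j$ and $j-1$, together with \eqref{eq:tower}. The law of $([z_J\circ S^t]_x^{Cx})_{t=1}^n$ is then within $O(2^{-j})$ in total variation of the law of $([Z^{(J_x)}_t]_x^{Cx})_{t=1}^n$. This proves (i).

\medskip\noindent\textbf{Step 4}: \emph{proof of (ii).} By \eqref{eq:J}, the events $\{\phi>x\}$ and $\{z_J>x\}$ coincide outside $\bigcup_{i\ge j}\{z_i>w_i>x\}$. There is a constant $c$ with $\PP(Z_0>y)\le c/y$ for all $y>0$. So \eqref{eq:Wmean} gives
\[
\sum_{i\ge j}\PP(z_i>w_i>x)\le c\sum_{i\ge j}\EE\big[W_i^{-1}\ind_{\{W_i>x\}}\big]=O(2^{-j}/x).
\]
By $(*)$ and \eqref{eq:tower} with $n=1$, and since $y_{j+1}>x$,
\[
\PP(z_J>x)=\PP(Z_0>x)+O(2^{-j}/x).
\]
As $j\to\infty$ with $x$, we conclude that $x\PP(\phi>x)\to1$. \qed

\end{document}
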